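\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}\nolimits}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\id}{id}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Uu}{\mathbb{U}}
\newcommand{\K}{\mathcal{K}}
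\newcommand{\D}{\mathcal{D}}
\newcommand{\res}{\mathord{\upharpoonright}}

\begin{document}

\title{Automorphism groups with trivial homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if a countable structure has a stationary independence relation, then its automorphism group, taken as an abstract group, has vanishing integral homology and vanishing real bounded cohomology in all positive degrees. This applies to the random graph, to all Fra\"iss\'e limits with free amalgamation and to the random poset. We deduce the same for the isometry groups of the Urysohn space and of the Urysohn sphere. When independence is only available over nonempty sets, we show that the homology of the group is that of its complex of types.
\end{abstract}

\subjclass[2020]{20B27, 20J06, 03C15}
\maketitle

\section{Introduction}

The automorphism group of a large and very symmetric object is often \emph{acyclic}: as an abstract group, it has the integral homology of a point. De la Harpe and McDuff \cite{HM} proved this for infinite symmetric groups and for several groups of operators, and Sergiescu and Tsuboi \cite{ST} for the homeomorphism group of the Cantor space. Such proofs reduce to automorphisms of small support and then repeat these infinitely many times. Most Fra\"iss\'e limits leave no room for this. In the random graph, for instance, two nontrivial automorphisms never have disjoint supports. Its automorphism group is simple \cite{Tru}, so $H_1$ vanishes, but as far as we know even $H_2$ has not been determined. This raises the following problem: what are the homology and the bounded cohomology of the automorphism group of the random graph, of the random poset, or of the Urysohn space? We solve it in all degrees.

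Our main result is Theorem \ref{thm:main}. If a countable structure $M$ has a stationary independence relation (SIR) in the sense of Tent and Ziegler, then $\Aut(M)$ is acyclic and \emph{boundedly acyclic}, that is, $H^n_b(\Aut(M);\Rr)=0$ for all $n\geq1$. In fact every integral $n$-cycle bounds a chain which is larger by at most a factor depending only on $n$. We do not assume $\omega$-categoricity or the extension property for partial automorphisms. The uniformity lets us reach the isometry group of the complete Urysohn space (Theorem \ref{thm:urysohn}). If the independence relation exists only after naming a point, then $\Aut(M)$ need not be acyclic, but its homology can be read off from the types of $M$ (Theorem \ref{thm:local}). For example, the automorphism group of the generic two-graph has the homology of $K(\Zz/2\Zz,2)$.

The method has parallels in the work of Kaplan and Simon on topological rank. In \cite[Theorem 3.12]{KS} they assemble a structure from pieces indexed by the intervals of $\Zz$, any two of which are independent over their intersection, so that the shift of the indices becomes an automorphism. They also propose to study a structure by finding a well-behaved expansion and transferring its properties back, and do so for topological generation in \cite[Theorem 5.11]{KS}. We impose a similar independence condition on the down-sets of a preorder, and add a generic such preorder to the structure. In the resulting expansion any two closed sets are independent, so that partial automorphisms are easy to extend. In Section \ref{sec:reduce} we prove a transfer statement: in the lowest degree where homology might occur, every class comes from the automorphism group of a sufficiently flexible expansion. We apply it twice in Section \ref{sec:main}, first to the expansion just described, with group $H$, and then to the diagonal subgroup of $H\times H$. Finally, the diagonal map $H_n(H)\to H_n(H)\oplus H_n(H)$ can be onto only if $H_n(H)=0$.

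Unlike \cite{KS}, we need the independence relation to be symmetric. Thus we do not treat the random tournament or the ordered random graph; see Section \ref{sec:questions}.

We close with some earlier work. For the groups studied here, the results we know concern degree one. They are the simplicity theorems of Truss \cite{Tru}, of Glass, McCleary and Rubin \cite{GMR}, of Macpherson and Tent \cite{MT}, and of Tent and Ziegler \cite{TZ}; see \cite{BSWY} for recent progress. The link between small fillings and bounded cohomology is due to Matsumoto and Morita \cite{MM}. Bounded acyclicity has since been proved for many groups with a good supply of commuting conjugates \cite{FLM,MN,FMN}. Computing the homology of a group from a complex of configurations in general position is a classical device, used in \cite{HM} and, for bounded cohomology, in \cite{MN}. Our configurations are produced by Baire category, and for the diagonal subgroup they are the generic tuples of automorphisms of \cite{HHLS,KR}. Independent systems of sets go back to Shelah \cite[Chapter XII]{She}, and M\"uller \cite{Mul} used towers of independent amalgams to embed groups into $\Aut(M)$.

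\section{Preliminaries}

\subsection{Stationary independence relations}

Let $M$ be a countable structure. For finite tuples $a,b$ and a finite set $C$, we write $a\equiv_Cb$ if some automorphism of $M$ fixes $C$ pointwise and maps $a$ to $b$. We write $AB$ for $A\cup B$.

\begin{defn}[\cite{TZ}]
An $\Aut(M)$-invariant ternary relation $\ind$ on finite subsets of $M$ is a \emph{stationary independence relation} (SIR) if it satisfies:
\begin{itemize}
\item (Symmetry) $A\ind_CB$ iff $B\ind_CA$.
\item (Monotonicity and transitivity) $A\ind_CBD$ iff $A\ind_CB$ and $A\ind_{CB}D$.
\item (Existence) For all $a,B,C$ there is $a'\equiv_Ca$ with $a'\ind_CB$.
\item (Stationarity) If $a\equiv_Ca'$, $a\ind_CB$ and $a'\ind_CB$, then $a\equiv_{CB}a'$.
\end{itemize}
A \emph{local} SIR is defined in the same way, but only for $C\neq\emptyset$.
\end{defn}

The axioms imply that $A\ind_CB$ iff $AC\ind_CBC$. If $M$ has a local SIR and $E\neq\emptyset$ is finite, then $A\ind_{CE}B$ defines an SIR on the expansion of $M$ by constants for $E$. An SIR on the finitely generated substructures of an ultrahomogeneous structure, as in \cite{Mul,KSW}, induces one on finite subsets.

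\subsection{Homology and bounded cohomology}

For a set $S$, we give the free abelian group $\Zz[S]$ the $\ell^1$-norm. A chain complex of such groups is \emph{$\lambda$-exact in degree $n$} if every $n$-cycle $z$ is the boundary of a chain of norm at most $\lambda\|z\|$. We always take $\lambda\geq1$.

The homology of a group $G$ is that of the complex $C_n(G)=\Zz[G\backslash G^{n+1}]$, where $G$ acts diagonally on the left and
\[
\partial(g_0,\dots,g_n)=\sum_i(-1)^i(g_0,\dots,\widehat{g_i},\dots,g_n).
\]
Its bounded cohomology is that of the complex of bounded real functions on the sets $G\backslash G^{n+1}$. No topology on $G$ is involved.

\begin{defn}
The group $G$ is \emph{$\lambda$-acyclic in degree $n$} if $C_\bullet(G)$ is $\lambda$-exact in degree $n$. It is \emph{uniformly acyclic} if for every $n\geq1$ this holds for some $\lambda$.
\end{defn}

\begin{rem}\label{rem:basic}
The trivial group is $1$-acyclic in every positive degree. Homomorphisms induce chain maps of norm at most $1$, so being $\lambda$-acyclic in degree $n$ passes to retracts. It also holds for $G$ if every finite subset of $G$ lies in a subgroup for which it holds.
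\end{rem}

The next fact is essentially from \cite{MM}. We include the short argument.

\begin{fact}\label{fact:MM}
A uniformly acyclic group is acyclic and boundedly acyclic.
\end{fact}

\begin{proof}
Acyclicity is clear. Let $f$ be a bounded $n$-cocycle with $n\geq1$. It vanishes on cycles, since these are boundaries. If $n=1$, every chain is a cycle and $f=0$. Otherwise $\varphi(\partial b)=f(b)$ defines an additive map on the boundaries in $C_{n-1}(G)$, and $|\varphi(z)|\leq\lambda\|f\|_\infty\|z\|$, where $\lambda$ is the constant in degree $n-1$. Extend $\varphi$ to the rational span of the boundaries and then, by the Hahn--Banach theorem, to all rational chains with the same bound. This gives a bounded primitive of $f$.
\end{proof}

\subsection{Actions on conical complexes}

Suppose that $G$ acts on a set $Y$. A \emph{$G$-complex} is a family $X$ of invariant sets $X_p\subseteq Y^{p+1}$ for $p\geq-1$, closed under deleting a coordinate, where $X_{-1}$ consists of the empty tuple. It is \emph{conical} if for any finitely many tuples $x^1,\dots,x^m$ of $X$ there is $y\in Y$ such that every $(y,x^j)$ is in $X$. The \emph{orbit complex} consists of the groups $\Zz[G\backslash X_p]$ for $p\geq0$, with the alternating sum of deletions as its differential.

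The following is the usual argument from equivariant homology \cite[Chapter VII]{Bro}, with attention to norms.

\begin{lem}\label{lem:double}
Let $X$ be a conical $G$-complex, and let $Y_0$ be a set of representatives for the orbits on $X_0$.
\begin{enumerate}
\item If the stabilizer of every nonempty tuple of $X$ is acyclic, then $H_*(G)$ is isomorphic to the homology of the orbit complex.
\item Let $n\geq1$. Suppose that these stabilizers are $\lambda$-acyclic in degrees $1,\dots,n-1$, and that the orbit complex is $\lambda$-exact in degree $n$. Then every $n$-cycle $z$ of $G$ can be written as
\[
z=\sum_{y\in Y_0}z_y+\partial b,\qquad\sum_{y\in Y_0}\|z_y\|+\|b\|\leq\lambda'\|z\|,
\]
where $z_y$ is an $n$-cycle of the stabilizer $G_y$, and $\lambda'$ depends only on $n$ and $\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
For $p\geq-1$ and $q\geq0$, let $E_{p,q}=\Zz[G\backslash(X_p\times G^{q+1})]$. Deleting coordinates in the two factors gives commuting differentials $d$ and $\partial$, which lower $p$ and $q$ respectively and have norms at most $p+1$ and $q+1$. Note that $E_{-1,\bullet}=C_\bullet(G)$.

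Since $G$ acts freely on $G^{q+1}$, each row $E_{\bullet,q}$ is a direct sum of copies of the augmented complex $\Zz[X_\bullet]$. This complex is $1$-exact in all degrees: a cycle is the boundary of the chain obtained by prefixing a suitable $y$ to all of its tuples.

The column $E_{p,\bullet}$ is the direct sum, over representatives $x$ of the orbits on $X_p$, of the complexes $\Zz[G_x\backslash G^{\bullet+1}]$. Choose a $G_x$-equivariant retraction $r:G\to G_x$. The homotopy
\[
(g_0,\dots,g_q)\mapsto\sum_i(-1)^i(rg_0,\dots,rg_i,g_i,\dots,g_q)
\]
shows that every $q$-cycle $c$ in this summand satisfies
\begin{equation}\label{eq:prism}
c=r_*c+\partial c',\qquad r_*c\in C_q(G_x),\qquad\|r_*c\|\leq\|c\|,\qquad\|c'\|\leq(q+1)\|c\|.
\end{equation}
Let $\varepsilon:E_{p,0}\to\Zz[G\backslash X_p]$ be the projection. It commutes with $d$, and $\varepsilon\partial=0$. If $\varepsilon(c)=0$, then in each summand $c=\sum m_i(g_i)$ with $\sum m_i=0$, so $c$ is the boundary of the chain $\sum m_i(1,g_i)$, of norm at most $\|c\|$.

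Under the hypothesis of (1), the columns with $p\geq0$ are therefore resolutions of the terms of the orbit complex, while the rows are resolutions of the terms of $C_\bullet(G)$. This proves (1).

We turn to (2). Every chain chosen below has norm at most $\|z\|$ times a constant depending only on $n$ and $\lambda$. Using the rows, choose $c_p\in E_{p,n-p}$ for $0\leq p\leq n$ with $dc_0=z$ and $dc_{p+1}=\partial c_p$. Then $\varepsilon(c_n)$ is a cycle of the orbit complex. Filling it and lifting the filling, we get $b_{n+1}\in E_{n+1,0}$ with $\varepsilon(c_n-db_{n+1})=0$. Hence there is $b_n\in E_{n,1}$ with $\partial b_n=c_n-db_{n+1}$.

Suppose that $p<n$ and $\partial b_{p+1}=c_{p+1}-db_{p+2}$. Then
\[
\partial(c_p-db_{p+1})=dc_{p+1}-d(c_{p+1}-db_{p+2})=0.
\]
If $p\geq1$, this cycle has degree $n-p\in\{1,\dots,n-1\}$. By \eqref{eq:prism} and the hypothesis on stabilizers, it equals $\partial b_p$ for some $b_p\in E_{p,n-p+1}$. We continue down to $p=0$ and obtain a $\partial$-cycle $c=c_0-db_1\in E_{0,n}$ with $dc=z$. By \eqref{eq:prism}, $c=\sum_yz_y+\partial c'$. Now apply $d$, which on $C_n(G_y)$ is the inclusion into $C_n(G)$.
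\end{proof}

\subsection{Stationary classes}

Our induction will pass through structures in which independence is only defined for certain closed sets, so we set up a suitable framework.

Let $L$ be a countable relational language in which some binary symbols are designated as \emph{pointers}. A subset $S$ of an $L$-structure is \emph{closed} if $x\in S$ whenever $y\in S$ and $R(x,y)$ holds for a pointer $R$. Unions and intersections of closed sets are closed. We write $A\leq B$ if $A$ is a closed substructure of $B$. Two structures $B,C$ are \emph{compatible} if $B\cap C$ is closed in both and they induce the same structure on it.

\begin{defn}\label{def:class}
Let $\K$ be a class of finite $L$-structures which contains the empty structure, is closed under isomorphisms and closed substructures, and has countably many isomorphism types. We call $\K$ a \emph{stationary class} if it comes with an operation assigning to all compatible $B,C\in\K$ a structure $B\otimes C\in\K$ with universe $B\cup C$, such that $B,C\leq B\otimes C$ and:
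\begin{enumerate}
\item[(S1)] A bijection $B\cup C\to B'\cup C'$ which restricts to isomorphisms $B\to B'$ and $C\to C'$ is an isomorphism $B\otimes C\to B'\otimes C'$.
\item[(S2)] $B\otimes C=C\otimes B$.
\item[(S3)] If $B\cap C\subseteq B'\leq B$, then $B\otimes C=B\otimes(B'\otimes C)$.
\end{enumerate}
\end{defn}

This is a variant of the amalgamation operators of \cite{KSW}. A countable $L$-structure $M$ is a \emph{limit} of $\K$ if:
\begin{enumerate}
\item[(L1)] Every finite subset of $M$ lies in a finite closed one, and all finite closed substructures of $M$ are in $\K$.
\item[(L2)] If $A\leq M$ and $A\leq B\in\K$, then $B$ embeds over $A$ onto a closed subset of $M$.
\end{enumerate}
Fra\"iss\'e's construction and back-and-forth argument \cite[Section 7.1]{Hod} apply to closed embeddings without change, and give the following.

\begin{fact}\label{fact:limit}
A stationary class has a limit, unique up to isomorphism. Every isomorphism between finite closed substructures of the limit extends to an automorphism.
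\end{fact}

We write $\Aut(\K)$ for the automorphism group of the limit.

\begin{prop}\label{prop:retract}
If a countable structure $M$ has an SIR, then $\Aut(M)$ is a retract of $\Aut(\K)$ for some stationary class $\K$.
\end{prop}

\begin{proof}
Let $N=M\times\omega$, with projection $\pi:N\to M$. For each orbit $O$ of $\Aut(M)$ on finite tuples, give $N$ a predicate for $\pi^{-1}(O)$. There are no pointers. An isomorphism between finite substructures of $N$ induces a bijection between their projections, which extends to an automorphism of $M$. Since all fibers are infinite, $N$ is ultrahomogeneous. Every automorphism of $N$ induces one of $M$, and the resulting homomorphism $\Aut(N)\to\Aut(M)$ is split by $g\mapsto g\times\id$.

Let $\K$ be the age of $N$. Given compatible $B,C\in\K$ with $A=B\cap C$, place the set $B\cup C$ injectively in $N$ so that $B$ and $C$ are embedded and $\pi B\ind_{\pi A}\pi C$. This is possible by existence, again because the fibers are infinite. By stationarity, the structure induced on $B\cup C$ does not depend on the placement. Call it $B\otimes C$. Then (S1) is clear and (S2) is symmetry. If $A\subseteq B'\subseteq B$, then monotonicity gives $\pi B'\ind_{\pi A}\pi C$ and $\pi B\ind_{\pi B'}\pi(B'\cup C)$, which is (S3).
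\end{proof}

\section{Reducing acyclicity to expansions}\label{sec:reduce}

Let $\K$ and $\D$ be stationary classes in languages $L\subseteq L'$, where a symbol of $L$ is a pointer in $L'$ iff it is one in $L$.

\begin{defn}\label{def:flexible}
We call $\D$ an \emph{expansion} of $\K$ if $D\res L\in\K$ for all $D\in\D$, and taking reducts commutes with $\otimes$. The expansion is \emph{flexible} if the following holds. Whenever $A\in\K$ and $D_0,\dots,D_p\in\D$ satisfy $D_i\res L\leq A$, there are $B\in\K$ with $A\leq B$ and $E_0,\dots,E_p\in\D$ such that $E_i\res L=B$ and $D_i\leq E_i$ for all $i$.
\end{defn}

For the rest of this section, $\D$ is a flexible expansion of $\K$. For $p\geq0$, let $\D_p$ be the class of tuples $E=(E_0,\dots,E_p)$ of members of $\D$ with a common $L$-reduct. We regard such a tuple as one structure, in the language consisting of $L$ and $p+1$ copies of $L'\setminus L$. A subset is then closed iff it is closed in each $E_i$. With the coordinatewise operation $\otimes$, the class $\D_p$ is stationary. Put $\D_{-1}=\K$, and let $E^-$ denote the reduct of $E$ obtained by forgetting the $0$-th copy of $L'\setminus L$. Flexibility gives:
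\begin{itemize}
\item[$(\dagger)$] If $A\in\D_{p-1}$ and $D\in\D$ satisfy $D\res L\leq A\res L$, then there is $E\in\D_p$ with $A\leq E^-$ and $D\leq E_0$.
\end{itemize}

\begin{lem}\label{lem:face}
If $N$ is a limit of $\D_p$, then forgetting any one of the $p+1$ expansions gives a limit of $\D_{p-1}$.
\end{lem}

\begin{proof}
By symmetry it is enough to consider $N^-$. Condition (L1) holds because the finite closed subsets of $N$ are closed in $N^-$ and exhaust it. For (L2), let $A\leq N^-$ and $A\leq B\in\D_{p-1}$. Choose a finite $C\leq N$ containing $A$; we may assume that $B\cap C=A$. Apply $(\dagger)$ to $B\otimes C^-$ and $C_0$. We get $E\in\D_p$ with $B\otimes C^-\leq E^-$ and $C_0\leq E_0$, so $C\leq E$. Embed $E$ over $C$ onto a closed subset of $N$. The restriction to $B$ is the required embedding.
\end{proof}

Let $M$ be the limit of $\K$, and let $G=\Aut(M)$. Let $Y$ be the set of $L'$-expansions of $M$ which are limits of $\D$, with the natural action of $G$. Let $X_p\subseteq Y^{p+1}$ consist of the tuples which together make $M$ a limit of $\D_p$. By Lemma \ref{lem:face} and Fact \ref{fact:limit}, $X$ is a $G$-complex, each $X_p$ is a single nonempty orbit, and the stabilizer of a member of $X_p$ is isomorphic to $\Aut(\D_p)$.

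\begin{lem}\label{lem:conical}
The complex $X$ is conical.
\end{lem}

\begin{proof}
Fix $\xi\in Y$, and give $G$ the Polish topology of pointwise convergence. By Baire's theorem, it suffices to show that for all $p\geq0$ and $x\in X_{p-1}$, the set
\[
\Omega=\{g\in G\mid(g\xi,x)\in X_p\}
\]
is a dense $G_\delta$.

Let $A\subseteq M$ be finite. Whether $A$ is closed in $(M,g\xi,x)$, and which structure it carries there, depend only on $g^{-1}\res A$. If it is closed, then it is automatically in $\D_p$. So (L1) and (L2) for $(M,g\xi,x)$ amount to countably many open conditions on $g$, and $\Omega$ is a $G_\delta$.

By Lemma \ref{lem:face} and uniqueness of limits, there is some $g\in\Omega$. Clearly $G_x\,g\,G_\xi\subseteq\Omega$, and we show that this double coset is dense. Let $h\in G$, and let $F$ be a finite closed subset of $(M,\xi)$. Let $D\in\D$ be the structure which $h\xi$ induces on $hF$, and choose a finite $A\leq(M,x)$ containing $hF$. Take $E$ as in $(\dagger)$, and an embedding $e$ of $E$ onto a closed subset of $(M,g\xi,x)$.

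The map $e\res A$ is an isomorphism between finite closed substructures of $(M,x)$. Hence there is $u\in G_x$ such that $ue$ is the identity on $A$. It follows that $hF$ is closed in $(M,ug\xi)$ and carries the structure $D$ there. Thus $(ug)^{-1}h\res F$ is an isomorphism between finite closed substructures of $(M,\xi)$, and extends to some $l\in G_\xi$. Now $ugl$ agrees with $h$ on $F$.
\end{proof}

\begin{thm}\label{thm:relative}
Let $n\geq1$, and suppose that the automorphism group of every stationary class is $\lambda$-acyclic in degrees $1,\dots,n-1$. Then there is $\lambda'$, depending only on $n$ and $\lambda$, with the following property. Let $\D$ be a flexible expansion of $\K$, let $N$ be a limit of $\D$, and put $H=\Aut(N)$ and $G=\Aut(N\res L)$. Then every $n$-cycle $z$ of $G$ is of the form $z'+\partial b$, where $z'$ is an $n$-cycle of $H$ and $\|z'\|+\|b\|\leq\lambda'\|z\|$.
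\end{thm}

\begin{proof}
By Lemma \ref{lem:face}, $N\res L$ is the limit of $\K$. Apply Lemma \ref{lem:double}(2) to $X$, with $Y_0=\{N\}$. The stabilizers are the groups $\Aut(\D_p)$. The orbit complex has one generator in each degree, so it is the complex of the trivial group.
\end{proof}

\section{Having trivial homology}\label{sec:main}

\subsection{Flat expansions}

Let $\K$ be a stationary class and $D\in\K$. Two closed subsets $B,C$ of $D$ are \emph{independent}, written $B\perp C$, if the substructure of $D$ on $B\cup C$ is $B\otimes C$. This relation is symmetric, and it holds when $B\subseteq C$. By (S3), for closed sets with $B\cap C\subseteq B'\subseteq B$ we have
\begin{equation}\label{eq:rule}
B\perp C\quad\Longleftrightarrow\quad B'\perp C\ \text{ and }\ B\perp B'\cup C.
\end{equation}

\begin{defn}
A stationary class is \emph{flat} if in each of its members any two closed subsets are independent. A \emph{scaffold} on $D\in\K$ is a preorder $\preceq$ on $D$ whose down-sets are closed and pairwise independent.
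\end{defn}

This is the condition imposed on intervals in the proof of \cite[Theorem 3.12]{KS}. As there, transitivity ensures that it survives independent amalgamation. The equivalence classes of a preorder will be called its \emph{blocks}.

\begin{lem}\label{lem:glue}
Let $D\in\K$ carry a preorder whose down-sets are closed. Suppose that $D=B\cup C$ for down-sets $B\perp C$, and that the preorder restricts to scaffolds on $B$ and on $C$. Then it is a scaffold on $D$.
\end{lem}

\begin{proof}
We use induction on $|C\setminus B|$, the case $C\subseteq B$ being trivial. Choose a maximal block $v\subseteq C\setminus B$. Put $C'=C\setminus v$ and $D'=D\setminus v=B\cup C'$, and let $P\subseteq C$ be the down-set generated by $v$. By \eqref{eq:rule}, $C'\perp B$ and $C\perp D'$. So by induction the preorder is a scaffold on $D'$. We also have $C'\perp P$ and $C'\cup P=C$, so \eqref{eq:rule} gives $D'\perp P$.

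The down-sets of $D$ are those of $D'$ together with the sets $S\cup v$, where $S$ is a down-set of $D'$ containing $P\setminus v$. Fix such an $S$, and let $T$ be any down-set of $D'$. Starting from $D'\perp P$, two applications of \eqref{eq:rule} give first $S\cup T\perp P$ and then $S\cup T\perp S\cup v$. Together with $S\perp T$, this yields $S\cup v\perp T$.

Finally, suppose that $T$ also contains $P\setminus v$. Then $(S\cap T)\cup v$ is a down-set lying between $(S\cup v)\cap T$ and $S\cup v$. One more application of \eqref{eq:rule} gives $S\cup v\perp T\cup v$.
\end{proof}

\begin{prop}\label{prop:flat}
Every stationary class has a flat flexible expansion.
\end{prop}

\begin{proof}
Let $\K^+$ be the class of pairs $(A,\preceq)$, where $A\in\K$ and $\preceq$ is a scaffold on $A$, named by a new pointer. The closed subsets of $(A,\preceq)$ are exactly the down-sets. For compatible members of $\K^+$, set
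\[
(B,\preceq_B)\otimes(C,\preceq_C)=(B\otimes C,\ {\preceq_B}\cup{\preceq_C}).
\]
Since $B\cap C$ is a down-set on both sides, the union is a preorder, and $B$ and $C$ are down-sets carrying their original preorders. Every down-set is the union of a down-set of $B$ and one of $C$, so it is closed. By Lemma \ref{lem:glue} the union is a scaffold. Axioms (S1)--(S3) are inherited from $\K$, so $\K^+$ is an expansion of $\K$. It is flat by the definition of a scaffold, since the preorder on a union of two down-sets is the union of their preorders.

For flexibility, let $A$ and $D_0,\dots,D_p$ be as in Definition \ref{def:flexible}, and take $B=A$. Extend the scaffold of $D_i$ to $A$ by making $A\setminus D_i$, if nonempty, a single block above all the others. The only new down-set is $A$ itself, so this is a scaffold, and $D_i$ is closed in it.
\end{proof}

\subsection{Extending partial automorphisms}

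Flat classes satisfy the analogue, for closed sets, of Hrushovski's theorem on graphs \cite{Hru}.

\begin{lem}\label{lem:eppa}
Let $\D$ be flat and $D\in\D$. Then there is $E\in\D$ with $D\leq E$ such that every isomorphism between closed substructures of $D$ extends to an automorphism of $E$.
\end{lem}

\begin{proof}
Write $\cl(x)$ for the least closed set containing $x$. Blocks now refer to the preorder $\cl(x)\subseteq\cl(y)$. The \emph{height} of $x$ is the largest $k$ for which there is a chain $\cl(x_0)\subsetneq\dots\subsetneq\cl(x_k)=\cl(x)$. Heights are preserved by embeddings onto closed sets. We prove by induction on $k$ that if all points of $D$ have height less than $k$, then $E$ can be chosen with the same property. For $k=0$, take $E=D=\emptyset$.

Suppose that all heights in $D$ are at most $k$, and let $D'\leq D$ consist of the points of height less than $k$. Let $F\geq D'$ be given by the induction hypothesis; we may assume that $F\cap D=D'$. A \emph{cell} is a structure $Z\in\D$ such that $F\leq Z$ and $Z\setminus F$ is a single block of height $k$. Its \emph{type} is its isomorphism class over $F$. The finite group $\Aut(F)$ acts on types: $g$ sends the type of $Z$ to that of $Z'$ if it extends to an isomorphism $Z\to Z'$.

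The structure $F\otimes D$ is the union of $F$ and finitely many cells. Choose a finite $\Aut(F)$-invariant set $\mathcal T$ of types containing theirs. By amalgamating further cells over $F$, we obtain $E\geq F\otimes D$ which is the union of $F$ and of cells with types in $\mathcal T$, each such type occurring the same number of times.

Let $f:S\to T$ be an isomorphism between closed substructures of $D$. Its restriction to $S\cap D'$ extends to some $g\in\Aut(F)$. Let $v\subseteq S$ be a block of height $k$. By flatness, $F\cup v=F\otimes\cl(v)$, and likewise for $f(v)$. By (S1), $g\cup(f\res v)$ is then an isomorphism $F\cup v\to F\cup f(v)$. Thus $f$ matches some cells of each type $t$ with cells of type $gt$. By counting, the remaining cells can be matched in the same way, by isomorphisms extending $g$. The union of all these isomorphisms is a permutation of $E$ extending $f$. Adding one cell at a time and using flatness and (S1), we see that it is an automorphism.
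\end{proof}

Given a stationary class $\D$ with limit $N$, let $\D^{\sqcup}$ be the class of disjoint unions $A^1\sqcup A^2$ of two members of $\D$. The two parts are marked by unary predicates, and $\otimes$ is computed in each part separately. This is a stationary class with limit $N\sqcup N$, and its group is $\Aut(N)\times\Aut(N)$.

Let $\D^\Delta$ consist of the members of $\D^\sqcup$ together with an isomorphism $f:A^1\to A^2$, named by a new symmetric pointer. The closed sets are now the sets $S\sqcup f(S)$ with $S\leq A^1$. To amalgamate, take the union of the two isomorphisms, which is an isomorphism by (S1). So $\D^\Delta$ is an expansion of $\D^\sqcup$. Its limit is $N\sqcup N$ with the identity map between the parts, and its group is the diagonal subgroup.

\begin{cor}\label{cor:diagonal}
If $\D$ is flat, then $\D^\Delta$ is a flexible expansion of $\D^\sqcup$.
\end{cor}

\begin{proof}
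We are given $A^1\sqcup A^2$ and isomorphisms $f_0,\dots,f_p$, each from a closed substructure of $A^1$ onto one of $A^2$. Apply Lemma \ref{lem:eppa} to $D=A^1\otimes A^2$ to get $E$. Let $B=E\sqcup E$, with $A^1$ inside the first part and $A^2$ inside the second. Automorphisms of $E$ extending the $f_i$ provide the required expansions of $B$.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
There are constants $\lambda_1,\lambda_2,\dots$ such that for every countable structure $M$ with an SIR and every $n\geq1$, the group $\Aut(M)$ is $\lambda_n$-acyclic in degree $n$. In particular,
\[
H_n(\Aut(M);\Zz)=0\quad\text{and}\quad H^n_b(\Aut(M);\Rr)=0\qquad\text{for all }n\geq1.
\]
\end{thm}

\begin{proof}
By Proposition \ref{prop:retract}, Remark \ref{rem:basic} and Fact \ref{fact:MM}, it is enough to find constants which work for the groups of all stationary classes. We do this by induction on $n$. Let $\lambda$ work in degrees $1,\dots,n-1$ (take $\lambda=1$ if $n=1$), and let $\lambda'$ be given by Theorem \ref{thm:relative}.

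First let $\D$ be flat, let $H=\Aut(\D)$, and let $z$ be an $n$-cycle of $H$. Let $\iota,\Delta:H\to H\times H$ be the maps $h\mapsto(h,1)$ and $h\mapsto(h,h)$, and let $\pi^1,\pi^2$ be the two projections. By Corollary \ref{cor:diagonal} and Theorem \ref{thm:relative},
\[
\iota_*z=\Delta_*z'+\partial b
\]
for a cycle $z'$ of $H$ and a chain $b$ with $\|b\|\leq\lambda'\|z\|$. Apply the two projections and subtract. The terms involving $z'$ cancel, and we get
\[
z-(\pi^2\iota)_*z=\partial(\pi^1_*b-\pi^2_*b).
\]
Here $(\pi^2\iota)_*z$ is a cycle of the trivial subgroup, so it bounds a chain of norm at most $\|z\|$. Hence $H$ is $(2\lambda'+1)$-acyclic in degree $n$.

Now let $\K$ be any stationary class, and let $z$ be an $n$-cycle of $\Aut(\K)$. By Proposition \ref{prop:flat} and Theorem \ref{thm:relative}, $z=z'+\partial b$, where $z'$ is a cycle of the group of a flat class and $\|z'\|+\|b\|\leq\lambda'\|z\|$. Filling $z'$ by the previous paragraph, we see that $\lambda_n=\lambda'(2\lambda'+1)$ works.
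\end{proof}

\section{Examples}

\subsection{Structures with a stationary independence relation}

For the verification of the axioms in the next two examples, see \cite{TZ,Mul,KSW}.

\begin{example}
Let $M$ be the limit of a relational Fra\"iss\'e class with free amalgamation. Declare $A\ind_CB$ if $AC$ and $BC$ are freely amalgamated over $C$. This is an SIR. So the automorphism groups of the random graph, the Henson graphs, the Henson digraphs and the random hypergraphs are acyclic and boundedly acyclic. In particular, all their central extensions split.
\end{example}

\begin{example}
In the random poset, declare $A\ind_CB$ if whenever $a\in A$ and $b\in B$ are comparable or equal, some element of $C$ lies weakly between them. This is an SIR, so the same conclusions hold. Here the structure itself does not have the extension property for partial automorphisms, since no automorphism of a finite poset maps a point to a strictly larger one.
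\end{example}

\begin{rem}
The canonical independence relations of \cite[Definition 3.10]{KS} are only required to be stationary over $\emptyset$. This is not enough for Theorem \ref{thm:main}, even with symmetry. Let $V$ be the vector space of countably infinite dimension over $\mathbb F_3$. Linear independence is an SIR on $V$, so $\mathrm{GL}(V)$ is acyclic. It also gives a symmetric canonical independence relation on the projective space of $V$. But the automorphism group of that space is $\mathrm{GL}(V)/\{\pm1\}$, and the five-term exact sequence shows that its second homology group is $\Zz/2\Zz$.
\end{rem}

\subsection{Independence after naming a point}

The \emph{complex of types} of $M$ is the orbit complex of $\Aut(M)$ acting on the sets $M^{p+1}$. For ultrahomogeneous $M$, its generators in degree $p$ are the quantifier-free types of $(p+1)$-tuples.

\begin{thm}\label{thm:local}
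Let $M$ be a countably infinite structure such that $(M,a)$ has an SIR for every $a\in M$. This holds, for instance, if $M$ has a local SIR.
\begin{enumerate}
\item The homology of $\Aut(M)$ is isomorphic to that of the complex of types. The same is true if only tuples of distinct elements are used.
\item If the complex of types is $\lambda$-exact in degree $n\geq1$, then $\Aut(M)$ is $\mu$-acyclic in degree $n$, where $\mu$ depends only on $n$ and $\lambda$.
\end{enumerate}
\end{thm}

\begin{proof}
The complex of all tuples and the complex of tuples of distinct elements are both conical. The stabilizer of a nonempty tuple is the automorphism group of a structure with an SIR, so Theorem \ref{thm:main} applies to it. Now (1) follows from Lemma \ref{lem:double}(1). For (2), use Lemma \ref{lem:double}(2) and fill each cycle $z_y$ in $G_y$.
\end{proof}

\begin{example}
A \emph{two-graph} is a function from the $3$-element subsets of a set to $\Zz/2\Zz$ whose sum over the triples of any $4$-element set is zero. Let $M$ be the Fra\"iss\'e limit of the finite two-graphs. For $a\in M$, join $x,y\neq a$ by an edge if $\{a,x,y\}$ has value $1$. This gives the random graph on $M\setminus\{a\}$, and it determines $M$. So $(M,a)$ has an SIR.

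The types of $(p+1)$-tuples of distinct elements are the simplicial $2$-cocycles on the $p$-simplex with values in $\Zz/2\Zz$. These form the standard simplicial model of the Eilenberg--MacLane space $K(\Zz/2\Zz,2)$; see \cite[Section 23]{May}. Therefore
\[
H_*(\Aut(M);\Zz)\cong H_*(K(\Zz/2\Zz,2);\Zz).
\]
\end{example}

\subsection{The Urysohn space}

Fix $\delta\in\{1,\infty\}$. Let $\Uu$ be the complete separable Urysohn space of diameter $\delta$; for $\delta=1$ this is the Urysohn sphere. For a countable subgroup $V\leq\Rr$ containing $1$, let $\Uu_V$ be the Fra\"iss\'e limit of the finite metric spaces with distances in $V$ and diameter at most $\delta$.

\begin{thm}\label{thm:urysohn}
The groups $\Iso(\Uu_V)$ and $\Iso(\Uu)$ are uniformly acyclic, hence acyclic and boundedly acyclic.
\end{thm}

\begin{proof}
For nonempty $C$, declare $A\ind_CB$ if for all $a\in A$ and $b\in B$,
\[
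d(a,b)=\min\Bigl(\delta,\ \min_{c\in C}\bigl(d(a,c)+d(c,b)\bigr)\Bigr).
\]
This is a local SIR on $\Uu_V$, as in \cite{TZ}. Existence is the usual amalgamation of metric spaces, stationarity follows from ultrahomogeneity, and monotonicity and transitivity follow from the triangle inequality.

The types of $(p+1)$-tuples are the pseudometrics on $\{0,\dots,p\}$ with values in $V\cap[0,\delta]$. Given a cycle $z$ of positive degree in the complex of types, choose a positive $R\in V$ with $R\leq\delta$ which bounds all distances occurring in $z$. Prefix to each type in $z$ a new point at distance $R$ from all the others. The resulting chain has boundary $z$ and norm $\|z\|$. By Theorem \ref{thm:local}(2), $\Iso(\Uu_V)$ is $\mu_n$-acyclic in each degree $n\geq1$, with $\mu_n$ independent of $V$.

Now let $\Gamma\leq\Iso(\Uu)$ be finitely generated. Starting from a countable dense set $N_0\subseteq\Uu$, build countable sets $N_0\subseteq N_1\subseteq\cdots$ as follows. Let $V_i$ be the group generated by $1$ and the distances in $N_i$. Choose $N_{i+1}\supseteq\Gamma N_i$ so that it realizes every one-point metric extension of a finite subset of $N_i$ with distances in $V_i\cap[0,\delta]$. Then $N=\bigcup N_i$ is dense, $\Gamma$-invariant and isometric to $\Uu_V$ for $V=\bigcup V_i$. Isometries of $N$ extend uniquely to $\Uu$, so $\Gamma\leq\Iso(N)\leq\Iso(\Uu)$. By Remark \ref{rem:basic}, $\Iso(\Uu)$ is $\mu_n$-acyclic in degree $n$.
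\end{proof}

\section{Further questions}\label{sec:questions}

Dropping symmetry from the definition of an SIR gives the stationary weak independence relations studied in \cite{KSW}. The random tournament, the ordered random graph and the generic pair of linear orders all have one.

\begin{question}
Is $\Aut(M)$ uniformly acyclic whenever $M$ has a stationary weak independence relation?
\end{question}

The transfer argument of Section \ref{sec:reduce} does not depend on (S2). The difficulty lies in Section \ref{sec:main}: a finite linearly ordered structure is rigid, so no expansion of an ordered class can satisfy Lemma \ref{lem:eppa}. Something else would have to replace the diagonal subgroup.

Our proof gives explicit constants $\lambda_n$, but they grow very quickly, since the bounds for all lower degrees are used again at each step.

\begin{question}
How fast must $\lambda_n$ grow for the automorphism group of the random graph? Is there a polynomial bound?
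\end{question}

\end{document}
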